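\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{physics}
\usepackage{setspace}

\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}

\title{Discrete Diffraction for Pure Photons without Group Velocity Matching: a Recipe and its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\doublespacing

\begin{abstract}
A nonlinear waveguide normally heralds pure photons only if the group velocity of a pump lies between those of the signal and idler. We show that discrete diffraction in a waveguide array can remove this requirement. An explicit recipe for $N$ straight waveguides gives a spectral purity $\mathcal{P}\geq 1-14e^{-\pi N/2M}$, where $M\geq1$ measures how badly group velocity matching fails. For a matched waveguide, $M=1$, seven guides guarantee $\mathcal{P}>0.9999$. We prove that no excitation of $N$ supermodes improves on this exponential law, apart from its constants, and that the convergence remains exponential when dispersion is kept to all orders.
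\end{abstract}

A photon heralded from a pair source is pure only if it shares no frequency correlation with its partner. The pair is described by
\begin{equation}
\ket{\psi_2}=\int d\omega_s\, d\omega_i\: f(\omega_s,\omega_i)\ket{\omega_s}\ket{\omega_i},
\end{equation}
and the purity is $\mathcal{P}=\sum_k q_k^4$, where $q_0\geq q_1\geq\dots$ are the normalised Schmidt coefficients of $f$. In a waveguide two obstacles keep $f$ from factorising. The abrupt ends of the interaction produce sidelobes. More seriously, the main lobe is itself correlated unless a pump travels at a group velocity between those of the signal and idler \cite{Grice,Garay}.

The first obstacle can be removed by making the effective nonlinearity Gaussian \cite{Quesada}. This may be done by domain engineering \cite{Branczyk}, by curving the waveguide \cite{Poveda} or, in four wave mixing, by the walk-off of two pump pulses \cite{Fang}. Purities of about $0.99$ have been measured in silicon with walk-off \cite{Paesani} and with coupled resonators \cite{Burridge}. Main, Mosley and Gorbach \cite{Main} proposed instead to let a cw auxiliary pump diffract across a waveguide array, and calculated an improvement from $\mathcal{P}=0.78$ to $0.97$. These travelling wave schemes all start from a group velocity matched waveguide.

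The second obstacle has been attacked by hybridising the modes of suitably chosen waveguides \cite{FrancisJones,Ding,Sun}, and with a free space pump, by tilting the pulse front \cite{Hendrych} or by pumping from the side \cite{Walton}. Recently Montenegro and Barros \cite{Montenegro} shaped joint spectra by superposing Laguerre--Gauss pump modes in a group velocity matched crystal. To our knowledge, none of these works determines how the attainable purity depends on the number of guided pump modes.

We propose a method in which one array removes both obstacles. The diffraction pattern of the auxiliary pump is given a Gaussian profile and is made to travel at whatever velocity the photons require. To move it we borrow the idea of the space-time supermode \cite{Shiri}, in which each guided mode carries its own frequency. Our contributions are a closed form design with a proven purity, Eq.~\eqref{eq:upper}; lower bounds of the same exponential form, Eqs.~\eqref{eq:lower1} and \eqref{eq:lower2}; and an extension to arbitrary dispersion, Eq.~\eqref{eq:allorders}. All are analytical. They assume low gain and neglect loss, self- and cross-phase modulation, and fabrication disorder.

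Our arrangement is that of Ref.~\cite{Main}. The main pump, signal and idler are confined to waveguide 1, which we place at the edge of an array occupying $|z|\leq L/2$. The auxiliary pump couples between all $N$ guides. We first keep dispersion to first order and assume that the central frequencies are phasematched. Let $v_m$, $v_s$ and $v_i$ be the group velocities of the confined fields, and $v_n$ that of the auxiliary pump in guide $n$. Write $\tau=t-z/v_m$ and $\delta_q=1/v_q-1/v_m$ for $q=s,i,n$. The auxiliary amplitudes then obey
\begin{equation}
(\partial_z+\delta_n\partial_\tau)A_n=i\,(C_{n-1}A_{n-1}+C_nA_{n+1}),\qquad C_0=C_N=0.
\label{eq:cmt}
\end{equation}
Pairs are created with the local amplitude $\kappa(z,\tau)=A_m(\tau)A_1(z,\tau)$ for $|z|\leq L/2$, and $\kappa=0$ elsewhere. Measuring frequencies from their central values,
\begin{equation}
f(\omega_s,\omega_i)\propto\iint dz\,d\tau\:\kappa(z,\tau)\,e^{i\omega_sx+i\omega_iy},
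\qquad x=\tau-\delta_sz,\quad y=\tau-\delta_iz .
\end{equation}
We assume $\delta_s\neq\delta_i$ and $\delta_s\delta_i\neq0$. The Fourier transform acts on each photon separately, so $f$ has the Schmidt coefficients of the function $\psi(x,y)=\kappa(z,\tau)$. Since $q_0^4\leq\mathcal{P}\leq q_0^2$, the impurity $\epsilon=1-\mathcal{P}$ satisfies
\begin{equation}
1-q_0^2\;\leq\;\epsilon\;\leq\;2(1-q_0^2)\;\leq\;2\,\frac{\|\psi-\psi_0\|^2}{\|\psi_0\|^2}
\label{eq:distance}
\end{equation}
for every product $\psi_0=u(x)v(y)$. The last step holds because $1-q_0^2$ is the squared sine of the smallest angle between $\psi$ and a product.

The velocities enter our bounds through
\begin{equation}
D=|\delta_s|+|\delta_i|,\qquad M=\frac{D}{|\delta_s-\delta_i|},\qquad \mu=\frac{\sgn\delta_s+\sgn\delta_i}{D}.
\end{equation}
If $v_m$ lies between $v_s$ and $v_i$, then $M=1$ and $\mu=0$. Otherwise $M>1$ and $\mu=2/(\delta_s+\delta_i)$. In both cases $\mu^2|\delta_s\delta_i|+M^{-2}=1$, and expanding the squares gives
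\begin{equation}
\frac{x^2}{|\delta_s|}+\frac{y^2}{|\delta_i|}=D\left[(z-\mu\tau)^2+\frac{\tau^2}{M^2|\delta_s\delta_i|}\right].
\label{eq:square}
\end{equation}
A Gaussian main pulse therefore gives a factorable state if it meets a Gaussian pattern in the variable $\zeta=z-\mu\tau$. For $\mu=0$ the pattern is stationary. For $\mu\neq0$ it moves at the velocity $v_e$ given by $2/v_e=1/v_s+1/v_i$. The matching condition has thus been passed from the waveguide to the pattern, where it is ours to choose.

The pattern is produced by a recipe in three steps.

\begin{enumerate}
\item Choose a phasematched main waveguide, a length $L$ and a number of guides $N$.

Group velocity matching is not needed. Calculate $M$ and $\mu$, and set
\begin{equation}
h=\frac{2\pi}{L},\qquad w=\frac{L}{\sqrt{2\pi NM}},\qquad T=wM\sqrt{|\delta_s\delta_i|}.
\end{equation}
The main pulse is $A_m=e^{-\tau^2/2T^2}$.

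\item Choose the couplings.

Let $j$ run in unit steps from $-(N-1)/2$ to $(N-1)/2$, and take weights $p_j\propto e^{-\pi j^2/NM}$ that sum to one. Starting from $\pi_0=1$ and $\pi_1=\lambda$, generate their orthogonal polynomials by the Stieltjes recursion \cite{Gautschi},
\begin{equation}
J_n^2=\frac{\sum_jp_j\,\pi_n(jh)^2}{\sum_jp_j\,\pi_{n-1}(jh)^2},\qquad
\pi_{n+1}=\lambda\pi_n-J_n^2\pi_{n-1}.
\end{equation}
Let $J$ be the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $J_1,\dots,J_{N-1}>0$. It represents multiplication by $\lambda$ in the basis of normalised polynomials, so $[e^{iJ\zeta}]_{11}=\sum_jp_je^{ijh\zeta}$. Set the separations of the guides so that
\begin{equation}
C_n=J_n\sqrt{W_nW_{n+1}},\qquad W_n=1-\mu\delta_n .
\end{equation}
Here the $W_n$ must be nonzero and of one sign. This is automatic for $\mu=0$. For $\mu\neq0$ it says that $v_e$ lies \emph{outside} the range of the auxiliary group velocities. (The variant leading to Eq.~\eqref{eq:allorders} has no such condition.)

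\item Launch the auxiliary pump.

For a field that depends only on $\zeta$, the left side of Eq.~\eqref{eq:cmt} is $W_n\,dA_n/d\zeta$. A solution is therefore
\begin{equation}
A_n(\zeta)=\sqrt{W_1/W_n}\,\big[e^{\pm iJ\zeta}\big]_{n1},\qquad A_1(\zeta)=\sum_jp_je^{ijh\zeta},
\label{eq:pattern}
\end{equation}
where $\pm$ is the sign of the $W_n$. Feed guide $n$ with the value of this solution at the input, $A_n(-L/2-\mu\tau)$. For $\mu=0$ this is a single cw laser divided between the guides. For $\mu\neq0$ it is a comb of $N$ lines of spacing $|\mu|h$, one in each supermode, locked to the main pulse. At the peak of the pattern, $\zeta=0$, all the auxiliary light is in the main waveguide.
\end{enumerate}

For every $N$, the photons produced by this recipe satisfy
\begin{equation}
\boxed{\;1-\mathcal{P}\;\leq\;14\,\erfc\sqrt{\frac{\pi N}{2M}}\;\leq\;14\,e^{-\pi N/2M}.\;}
\label{eq:upper}
\end{equation}
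To show this, put $X=\sqrt{\pi N/2M}$ and $\eta=\erfc X$. We may assume $X\geq1$, since otherwise $14\eta>1$. We compare $\kappa$ with $\kappa_0=A_m(\tau)e^{-\zeta^2/2w^2}$, defined for all $z$, which is a product in $x$ and $y$ by Eq.~\eqref{eq:square}. All norms below are relative to $\|\kappa_0\|$. Under $|\kappa_0|^2$, the coordinate $z$ is Gaussian with variance $(w^2+\mu^2T^2)/2=w^2M^2/2$. The width $w$ was chosen so that
\begin{equation}
\frac{L}{2wM}=\frac{Nwh}{2}=X .
\end{equation}
Rescale the weights to $c_j=(\sqrt{2\pi}\,w/L)\,e^{-w^2h^2j^2/2}$, which leaves the purity unchanged, and continue $j$ in unit steps beyond the band. Inside the device, Poisson summation gives
\begin{equation}
\kappa-\kappa_0=\sum_{k\neq0}(-1)^{k(N-1)}\kappa_0(z+kL,\tau)-A_m(\tau)\sum_{|j|>N/2}c_je^{ijh\zeta}.
\label{eq:poisson}
\end{equation}
The $k$th copy of $\kappa_0$ has squared norm at most
\[
\tfrac12\erfc\big[(2|k|-1)X\big]\leq\tfrac12\,\eta\,e^{-4|k|(|k|-1)X^2}
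\]
inside the device, because $e^{u^2}\erfc u$ is decreasing. The first sum in Eq.~\eqref{eq:poisson} therefore has norm at most $\sqrt{2\eta}\,(1+e^{-4}+e^{-12}+\dots)\leq1.441\sqrt\eta$. By Parseval's identity at fixed $\tau$, the second has squared norm
\[
\frac{wh}{\sqrt\pi}\sum_{|j|>N/2}e^{-w^2h^2j^2}\leq\frac{2}{\sqrt\pi}\int_X^\infty e^{-u^2}du=\eta ,
\]
where we used the convexity of $e^{-u^2}$ for $u\geq1$. Outside the device $\kappa=0$, and $\kappa_0$ has squared norm $\eta$. In total $\|\kappa-\kappa_0\|^2\leq(2.441^2+1)\eta<7\eta$, and Eq.~\eqref{eq:distance} gives Eq.~\eqref{eq:upper}.

With $\erfc X\leq e^{-X^2}/(\sqrt\pi X)$, the guarantee evaluates to
\begin{center}
\begin{tabular}{c|ccccc}
$N/M$ & 4 & 5 & 7 & 10 & 20\\ \hline
$1-\mathcal{P}$ below & $5.9\times10^{-3}$ & $1.1\times10^{-3}$ & $4.0\times10^{-5}$ & $3.1\times10^{-7}$ & $3.3\times10^{-14}$
\end{tabular}
\end{center}
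The waveguide of Ref.~\cite{Main}, whose purity was $0.97$, has $M=1$. Within the present model four guides already exceed that value. For five guides the recursion gives $C_n/h=0.877$, $1.168$, $1.245$ and $1.147$. With $L=1.5$\,mm the coupling lengths $\pi/C_n$ lie between $0.60$ and $0.86$\,mm, inside the range quoted there for silicon. An unmatched waveguide with $\delta_i=3\delta_s$ has $M=2$, and reaches $\mathcal{P}>0.9999$ with fourteen guides.

The cost in brightness is mild. By Eq.~\eqref{eq:pattern}, $\int|A_1|^2dz=L\sum_jp_j^2$ at every $\tau$. The pair probability is therefore $\sum_jp_j^2\approx(2NM)^{-1/2}$ times that of a bare guide with the same length, main pulse and peak auxiliary power. For the five guide design this factor is $0.32$.

We now ask whether a different array or excitation could converge faster. Consider every source of the form
\begin{equation}
\kappa(z,\tau)=\sum_{j=1}^N\alpha_j(\tau)\,e^{i\lambda_jz},\qquad|z|\leq L/2,
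\label{eq:class}
\end{equation}
with arbitrary length, real $\lambda_j$ and square integrable $\alpha_j$. This covers an arbitrary main pulse combined with any cw excitation of any straight $N$ guide array, or with any $N$ monochromatic supermodes, as in our recipe. It also covers a confined cw pump combined with $N$ independently shaped pulses of a common group velocity, which then plays the part of $v_m$. It does not cover tapered arrays, or two arbitrary pulses that walk off from each other. For all sources of the form \eqref{eq:class},
\begin{align}
1-\mathcal{P}&\geq2^{-9}\,2^{-32N/(M-1)} &&\text{if }\delta_s\delta_i>0,\label{eq:lower1}\\
1-\mathcal{P}&\geq\frac1{18}\left(\frac{\sqrt{|\delta_s\delta_i|}}{21D}\right)^{8N} &&\text{if }\delta_s\delta_i<0.\label{eq:lower2}
\end{align}
The best impurity in this class is thus exponential in $N$. Moreover, for $M\geq2$ and $\epsilon\leq2^{-10}$, the least number of supermodes that reaches impurity $\epsilon$ lies between two absolute multiples of $M\log(1/\epsilon)$.

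The reason is that a factorable state must nearly vanish on part of the device, whereas a sum $g(z)$ of $N$ exponentials $e^{i\lambda_jz}$ cannot be too small there. We use two inequalities. The first is of the Remez type studied by Borwein and Erd\'elyi \cite{Borwein} for real exponentials, and the second is a form of Tur\'an's lemma \cite{Turan}. We derive both in order to have explicit constants. If $MI$ denotes an interval $I$ dilated by $M>1$ about its centre, then
\begin{equation}
\int_I|g|^2\leq2Y\int_{MI\setminus I}|g|^2,\qquad Y=2^{16N/(M-1)}.
\label{eq:remez}
\end{equation}
If $I$ has length $\theta L$, with $0<\theta\leq1$, and lies at either end of the device, then
\begin{equation}
\int_I|g|^2\geq B(\theta)\int_{-L/2}^{L/2}|g|^2,\qquad B(\theta)=(\theta/7)^{2N}.
\label{eq:turan}
\end{equation}

For Eq.~\eqref{eq:remez}, divide $I$ into $d=\lceil(4N-2)/(M-1)\rceil$ steps of length $s$. Sample $g_k=g(z_0+ks)$, with $z_0$ in the first step. The samples $0\leq k<d$ lie in $I$, and the next $2N-1$ on each side lie in $MI\setminus I$. Call the sums of $|g_k|^2$ over these two sets $E_{\rm in}$ and $E_{\rm out}$. The matrix
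\[
\Gamma_{kl}=g_{k-l},\qquad0\leq k\leq d+2N-2,\quad0\leq l\leq2N-1,
\]
has rank at most $N$, since each exponential contributes rank one. Let $\Gamma_{\rm in}$ keep only the samples from $I$, and let $\sigma_1\geq\dots\geq\sigma_{2N}$ be its singular values. Each sample occurs at most once in each column, so $\Gamma_{\rm in}$ is within squared Frobenius distance $2NE_{\rm out}$ of a matrix of rank at most $N$. Hence $\sum_{k>N}\sigma_k^2\leq2NE_{\rm out}$, and the inequality of arithmetic and geometric means gives $\prod_{k>N}\sigma_k\leq(2E_{\rm out})^{N/2}$.

Now $\Gamma_{\rm in}$ represents multiplication by the polynomial $\Pi(\xi)=\sum_{k=0}^{d-1}g_k\xi^k$, which we may assume is nonzero. Let $\mathfrak{m}$ be the geometric mean of $|\Pi|$ on the unit circle. We need two consequences of Jensen's formula \cite{Mahler}. First, $\sum_{k=0}^{d-1}|g_k|\leq2^{d-1}\mathfrak{m}$. Second, the product of $\Pi$ with any monic polynomial has geometric mean, and hence root mean square, at least $\mathfrak{m}$ on the circle. The first gives $\sigma_1\leq2^{d-1}\mathfrak{m}$. The second says that each column of $\Gamma_{\rm in}$ is at distance at least $\mathfrak{m}$ from the span of the preceding columns. Therefore
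\[
\mathfrak{m}^{2N}\leq\prod_{k=1}^{2N}\sigma_k\leq(2^{d-1}\mathfrak{m})^N(2E_{\rm out})^{N/2},
\]
and so $E_{\rm in}\leq4^{d-1}\mathfrak{m}^2\leq2\cdot16^{d-1}E_{\rm out}$. Since $d-1\leq4N/(M-1)$, integration over $z_0$ gives Eq.~\eqref{eq:remez}.

For Eq.~\eqref{eq:turan}, take $I$ at the left end and sample in the same way, now with $s=\theta L/N$. Then $g_k$ is a linear combination of the powers $\xi_j^k$, where $\xi_j=e^{i\lambda_js}$. Apply Newton's interpolation formula to $\xi^k$ at the nodes $\xi_j$. The $l$th divided difference has modulus at most $\binom kl$, and the moduli of the coefficients of $\prod_{j\leq l}(\xi-\xi_j)$ sum to at most $2^l$. For $0\leq k<N/\theta$ this gives
\[
|g_k|\leq\sum_{l=0}^{N-1}\binom kl2^l\,\max_{0\leq r<N}|g_r|\leq(2/\theta)^{N-1}e^N\max_{0\leq r<N}|g_r| .
\]
There are at most $2N/\theta$ such $k$, and their steps cover the device. Squaring, summing and integrating over $z_0$ gives Eq.~\eqref{eq:turan}, because $N(2e)^{2N}\leq7^{2N}$. The right end follows by reflection.

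We can now treat the unmatched case, Eq.~\eqref{eq:lower1}. Put $\epsilon_0=1-q_0^2$. Let $u(x)v(y)$ be the normalised leading Schmidt product, and scale $\psi$ so that $\|\psi\|^2=1-\epsilon_0$ and $\|\psi-uv\|^2=\epsilon_0$. The device is the strip $|x-y|\leq a$, with $a=|\delta_s-\delta_i|L/2$, so $|uv|^2$ has weight at most $\epsilon_0$ outside this strip. Regard $x$ and $y$ as independent variables with densities $|u|^2$ and $|v|^2$. By continuity we can choose $y_\pm$ such that
\begin{align*}
\Pr(x<y_+-a)&=\Pr(y>y_+)=\theta_+,\\
\Pr(x>y_-+a)&=\Pr(y<y_-)=\theta_- .
\end{align*}
The two events in each line together put $(x,y)$ outside the strip, on opposite sides for the two lines. Hence $\theta_+^2+\theta_-^2\leq\epsilon_0$. The rectangle $Q=[y_+-a,\,y_-+a]\times[y_-,y_+]$ lies in the strip, and $|uv|^2$ has weight at most $2(\theta_++\theta_-)\leq\sqrt{8\epsilon_0}$ outside it. Thus
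\begin{equation}
\int_{Q^c}|\psi|^2\leq\big[\epsilon_0^{1/2}+(8\epsilon_0)^{1/4}\big]^2\leq7.2\sqrt{\epsilon_0}.
\end{equation}
Suppose a line of constant $\tau$ meets $Q$ in the interval $I=[z_1,z_2]$. Since $Q$ is a rectangle, it also contains the points $(x(z_1),y(z_2))$ and $(x(z_2),y(z_1))$. Their positions $z=(x-y)/(\delta_i-\delta_s)$ are
\[
\frac{z_1+z_2}{2}\pm M\,\frac{z_2-z_1}{2},
\]
so the whole of $MI$ lies inside the device. We may therefore apply Eq.~\eqref{eq:remez} on every such line, and integration over $\tau$ gives $1-\epsilon_0\leq7.2(1+2Y)\sqrt{\epsilon_0}$. It follows that $1\leq22.6\,Y\sqrt{\epsilon_0}$. As $\epsilon\geq\epsilon_0$ and $22.6^2<2^9$, this proves Eq.~\eqref{eq:lower1}.

For the matched case, Eq.~\eqref{eq:lower2}, label the photons so that $\delta_s<0<\delta_i$, and normalise $\psi$. Let $\Xi=\psi(x_1,y_1)\psi(x_2,y_2)$, and let $S$ exchange $y_1$ with $y_2$. Then $\langle\Xi,S\Xi\rangle=\mathcal{P}$, so $\|\Xi-S\Xi\|=\sqrt{2\epsilon}$. Under the density $|\Xi|^2$, the positions $z_1$ and $z_2$ are independent given $\tau_1$ and $\tau_2$, and Eq.~\eqref{eq:turan} applies to each. The exchange turns $\Delta\tau=\tau_1-\tau_2$ into
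\[
\Delta\tau'=\frac{(\delta_i-|\delta_s|)\,\Delta\tau+2|\delta_s\delta_i|(z_1-z_2)}{D}.
\]
Put $\theta_0=|\delta_s\delta_i|/3D^2$, and let $\mathcal{F}$ be the set where $|\Delta\tau|\geq\theta_0DL$. If $z_1\geq L/6$ and $z_2\leq-L/6$, then $|\Delta\tau|+|\Delta\tau'|\geq2\theta_0DL$, so the pair of points belongs to $\mathcal{F}$ or to $S\mathcal{F}$. This event has probability at least $B(1/3)^2$. Writing $\|\cdot\|_{\mathcal F}$ for the norm restricted to $\mathcal{F}$, we obtain
\[
B(1/3)\leq\|\Xi\|_{\mathcal F}+\|S\Xi\|_{\mathcal F}\leq2\|\Xi\|_{\mathcal F}+\sqrt{2\epsilon}.
\]
Next, the exchanged points have positions
\[
\frac{\Delta\tau+|\delta_s|z_1+\delta_iz_2}{D}\qquad\text{and}\qquad\frac{-\Delta\tau+|\delta_s|z_2+\delta_iz_1}{D}.
\]
On the part of $\mathcal{F}$ where $z_1,z_2>L/2-\theta_0L$, one of these exceeds $L/2$, so $S\Xi=0$ there. Eq.~\eqref{eq:turan} then gives $B(\theta_0)\|\Xi\|_{\mathcal F}\leq\sqrt{2\epsilon}$. Combining the two estimates yields $B(1/3)B(\theta_0)\leq3\sqrt{2\epsilon}$, which is Eq.~\eqref{eq:lower2}.

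At such small impurities, higher order dispersion can no longer be ignored. We finally show that an array can correct this too, provided that each guide receives its own shaped pulse. We return to the equally spaced array of alternating widths of Ref.~\cite{Main}, with guide 1 at the edge. The confined pump is now monochromatic and the diffracting pump is pulsed.

At detuning $\Omega$ the guides have propagation constants $\bar\beta(\Omega)\pm\nu(\Omega)$ and coupling $C(\Omega)>0$. After removing the phase $e^{i\bar\beta z}$, the auxiliary amplitudes obey $\partial_z\mathbf{A}=iH\mathbf{A}$. Here $H$ is tridiagonal, with diagonal $\nu,-\nu,\nu,\dots$ and off-diagonal entries $C$. Omitting the nonlinear coefficient, which we take to be constant,
\begin{equation}
f=\int_{-L/2}^{L/2}dz\,A_1(z,\Omega)\,e^{-iKz},\qquad
K=\beta_s(\omega_s)+\beta_i(\omega_i)-\beta_m-\bar\beta(\Omega),
\end{equation}
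with $\Omega=\omega_s+\omega_i$. We assume that
\begin{itemize}
\item[(a)] all propagation constants, and the coupling, are real analytic in frequency;
\item[(b)] the photons are collected in fixed bands $|\omega_s|,|\omega_i|\leq\omega_B$, and $\beta_s'(\omega_s)\neq\beta_i'(\omega_i)$ for all pairs of frequencies in these bands;
\item[(c)] the central value $K_0$ of $K$ is phasematched inside a band of the array, so that $\nu^2<K_0^2<\nu^2+4C^2$ at $\Omega=0$.
\end{itemize}
Nothing is assumed about the group velocity of either pump. Then there are constants $\ell,b,c>0$, independent of $N$, such that an array of length $L=\ell N$ can be excited to give
\begin{equation}
f=e^{-bN(\omega_s^2+\omega_i^2)}+O(e^{-cN}),\qquad1-\mathcal{P}=O(e^{-cN}),
\label{eq:allorders}
\end{equation}
where the first estimate is uniform over the collection bands. In the derivation we reduce $c$ as needed to absorb powers of $N$, and all estimates are uniform in $\Omega$.

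For the semi-infinite array, the Green function of guide 1 satisfies $G^{-1}=\lambda-\nu-C^2/(\lambda+\nu-C^2G)$. Solving this quadratic shows that, inside the bands, the spectral measure of guide 1 has the positive analytic density
\begin{equation}
\rho(\Omega,\lambda)=\frac{|\lambda+\nu|}{2\pi C^2}\sqrt{\frac{4C^2}{\lambda^2-\nu^2}-1}.
\end{equation}
By (b), $K$ is strictly monotonic along each line of constant $\Omega$. The map $(\omega_s,\omega_i)\mapsto(\Omega,K)$ is therefore one to one on the collection bands, and has an analytic inverse near their centre. Let $U(\Omega,\lambda)$ be $\omega_s^2+\omega_i^2$ expressed through this inverse, with $K=\lambda$. Fix $r$ so small that, for $|\Omega|\leq r$, both $U$ and $1/\rho$ are analytic on the complex disc $|\lambda-K_0|\leq3r$, and its real points correspond to frequencies within the collection bands. Then there are $c_1,c_2>0$ with
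\[
U(\Omega,\lambda)\geq c_1(\lambda-K_0)^2,\qquad
\operatorname{Re}U(\Omega,\lambda+i\xi)\geq U(\Omega,\lambda)-c_2\xi^2
\]
for real $|\lambda-K_0|\leq2r$ and $|\xi|\leq r$. The second holds because $U$ is real on the real axis, so the term linear in $\xi$ is imaginary. Let $\Lambda$ be the maximum of $|\nu|+2C$ over $|\Omega|\leq r$, which bounds $\|H\|$. Choose $0<\xi_0\leq r$ with $c_2\xi_0^2\leq c_1r^2/2$, and set
\[
\ell=\frac1{e\Lambda},\qquad b=\frac{\ell}{4c_2\xi_0},\qquad F(\Omega,\lambda)=\chi(\lambda)\,e^{-bNU(\Omega,\lambda)}.
\]
Here $0\leq\chi\leq1$ is a fixed smooth function, equal to one for $|\lambda-K_0|\leq r$ and to zero for $|\lambda-K_0|\geq2r$.

For $\phi=F$ or $\phi=F/\rho$, write $\check\phi(z)=(2\pi)^{-1}\int\phi\,e^{-i\lambda z}d\lambda$. This is $O(1)$ for all $z$, and
\begin{equation}
|\check\phi(z)|=O(e^{-cN})/z^2\qquad\text{for }|z|\geq L/2 .
\label{eq:tail}
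\end{equation}
Indeed, $-z^2\check\phi$ is the transform of $\partial_\lambda^2\phi$. The region $|\lambda-K_0|\geq r$ contributes $O(N^2e^{-bNc_1r^2})$ to it. On the rest, move the contour to $\operatorname{Im}\lambda=-\xi_0\sgn z$. The two vertical sides contribute $O(N^2e^{-bNc_1r^2/2})$. The horizontal side contributes $O(N^2e^{-\xi_0|z|+\xi_0\ell N/4})$, which is exponentially small for $|z|\geq\ell N/2$.

Now take $\phi=F/\rho$, and let $\mathbf{e}_1$ denote excitation of guide 1. For $|\Omega|\leq r$ we launch the solution
\begin{equation}
\mathbf{A}(z,\Omega)=\frac1{2\pi}\int_{-L/2}^{L/2}dz'\,\check\phi(z')\,e^{iH(z+z')}\mathbf{e}_1,
\label{eq:launch}
\end{equation}
and at other frequencies we launch nothing. A walk that starts and ends in guide 1 needs $2N$ steps to visit guide $N+1$. The finite and semi-infinite arrays therefore have the same moments $[H^k]_{11}$ for $k<2N$. By Taylor's theorem, their amplitudes $[e^{iHz}]_{11}$ differ by at most $2(\Lambda L)^{2N}/(2N)!\leq2\cdot4^{-N}$ for $|z|\leq L$. In the first component of Eq.~\eqref{eq:launch} we may thus pass to the semi-infinite array, and then extend the integral to all $z'$ by Eq.~\eqref{eq:tail}. The spectral theorem gives
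\[
A_1(z,\Omega)=\frac1{2\pi}\int\phi\,e^{i\lambda z}\rho\,d\lambda+O(e^{-cN})=\check F(-z)+O(e^{-cN}).
\]
A second use of Eq.~\eqref{eq:tail} gives $f=F(\Omega,K)+O(e^{-cN})$ for $|\Omega|\leq r$. Where also $|K-K_0|\leq r$, the function $F$ is exactly the Gaussian in Eq.~\eqref{eq:allorders}. Everywhere else in the bands $\omega_s^2+\omega_i^2$ is bounded away from zero, so both $f$ and that Gaussian are $O(e^{-cN})$. The Gaussian is a product with squared norm of order $1/N$, so Eq.~\eqref{eq:distance} completes the proof.

The amplitude is exponentially small at the edges of the collection bands, so the purity is not the result of cutting into the spectrum. Nor does the yield vanish. The same two replacements give $\|\mathbf{A}\|^2=(2\pi)^{-2}\int(F^2/\rho)\,d\lambda+O(e^{-cN})$, and $F^2$ concentrates at $(0,K_0)$. Hence
\[
\frac{\iint|f|^2\,d\omega_s\,d\omega_i}{\int\|\mathbf{A}\|^2\,d\Omega}\longrightarrow\frac{4\pi^2\rho(0,K_0)}{|\beta_s'(0)-\beta_i'(0)|}
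\qquad\text{as }N\to\infty.
\]
This is the pair yield per unit pulse energy of a bare phasematched guide of length $2\pi\rho(0,K_0)$ with linear dispersion.

In summary, a pump diffracting through a waveguide array can supply the group velocity matching that a waveguide lacks, as well as apodising the interaction. A straight array of $\lceil(2M/\pi)\ln(14/\epsilon)\rceil$ guides reaches any impurity $\epsilon$, and no source built from that many supermodes improves on the exponential law. With a shaped pulse in each guide, an equally spaced array retains exponential convergence under dispersion of all orders.

Several questions remain. The exponents in Eqs.~\eqref{eq:upper} and \eqref{eq:lower1} differ by a factor of about fourteen at large $M$, and we have not found the best constant. It would also be useful to know whether tapering can beat the exponential law in an unmatched waveguide. In a real device, the accuracy of the couplings and of the launched amplitudes will limit the purity well before the smallest values tabulated above, so a tolerance analysis for a specific geometry is the natural next step.

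\end{document}
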